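\documentclass[reqno,12pt]{amsart}
\usepackage{latexsym,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{{\rm n}}
\newcommand{\Int}{{\rm Int}\,}

\begin{document}

\title[Gauss mass transport]{Gauss mass transport: sharp existence and interior regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ and $\nu$ be probability measures on $\R^d$, $d\ge2$. A Gauss
transport is a mapping $T=\varphi\cdot\n$ taking $\mu$ to $\nu$, where
$\varphi$ has convex sub-level sets and $\n$ is their Gauss map. We prove
that, if $\mu$ vanishes on Lipschitz hypersurfaces, then $T$ exists precisely
when $\nu$ charges no sphere centered at the origin, and that it is unique.
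We also find the sharp condition on $\mu$. For densities on an arbitrary
convex domain and on a ball that are bounded away from zero and infinity, $T$
is a locally bi-H\"older homeomorphism outside $\{\varphi=0\}$. For H\"older
densities the level sets of $\varphi$ solve the associated Gauss curvature
flow in the classical sense, and for smooth densities $T$ is a
diffeomorphism. The main tool is a Schauder theorem for the equation
$-v_t\det D^2v=f$ that assumes no bounds on $v_t$ or $f_t$.
\end{abstract}

\maketitle

\section{Introduction}

We study mappings of $\R^d$ of the form $T=\varphi\cdot\n$, where the
potential $\varphi$ has convex sub-level sets and $\n(x)$ is the outer unit
normal to the level set through $x$. Bogachev and Kolesnikov \cite{BK}
discovered that such a mapping can be made to take one given measure to
another. Following \cite{Kol}, we call it a Gauss transport. Our aim is to
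find the exact conditions for its existence and to prove its regularity.

The model is optimal transportation with quadratic cost. By the theorem of
Brenier \cite{Bren} and McCann \cite{McC}, a measure $\mu$ that vanishes on
sets of dimension $d-1$ is taken to any measure $\nu$ by a unique gradient of
a convex function. Gigli \cite{Gig} found the sharp condition on $\mu$.
Caffarelli \cite{Caf1}, \cite{Caf2} proved that, for densities on convex
domains bounded away from zero and infinity, this gradient is a H\"older
homeomorphism, and that it is smooth for smooth densities.

Gauss transport is the parabolic counterpart of this theory. If
$\mu=\varrho_0\,dx$, $\nu=\varrho_1\,dx$ and $\varphi$ is smooth, a change of
variables gives
\begin{equation}\label{MA}
\varrho_0=\varrho_1(\varphi\cdot\n)\,\varphi^{d-1}\,|\nabla\varphi|\,K,
\end{equation}
where $K$ is the Gauss curvature of the level set. Thus, as $s$ decreases, the
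surfaces $\{\varphi=s\}$ shrink with the normal velocity
\begin{equation}\label{flow}
s^{d-1}\,\frac{\varrho_1(s\n)}{\varrho_0(x)}\,K(x).
\end{equation}
In \cite{BK} the mapping $T$ is constructed for measures equivalent to
Lebesgue measure on a compact convex set and on a ball, and (\ref{flow}) is
derived on the assumption that $\varphi$ is smooth. Kolesnikov \cite{Kol}
proved (\ref{MA}) almost everywhere. He also obtained regularity of $\varphi$
for $C^{2,\alpha}$ densities on a smooth uniformly convex body, by the method
of Tso \cite{Tso}, and asked whether $\{\varphi=0\}$ is a single point.

The support function of the sub-level sets solves the parabolic
Monge--Amp\`ere equation $-v_t\det D^2v=f$. Schauder and $W^{2,p}$ estimates
for this equation are due to Wang and Wang \cite{WW} and to Guti\'errez and
Huang \cite{GH2}. As far as we know, they rest on bounds for $v_t$ that come
from the boundary data and from assumptions on $f_t$. Neither is available
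here. For the dual equation with bounded measurable coefficients, Daskalopoulos
and Savin \cite{DS} proved strict convexity, strict monotonicity in time and
spatial $C^{1,\alpha}$ regularity of viscosity solutions at points that have
separated from the data.

In this paper we prove Gauss transport analogs of the theorems of McCann,
Gigli and Caffarelli. Existence and uniqueness are obtained under necessary and
sufficient conditions, without densities, moments or compact supports. The
smoothness assumption on $\varphi$ in \cite{BK} is removed: (\ref{flow}) holds
classically for H\"older densities on any convex domain. The main new step is a
two-sided bound for $v_t$ when $f$ is merely H\"older continuous. We also
answer Kolesnikov's question for densities bounded away from zero and infinity.
Finally, Example~\ref{ex} shows that the continuity of $\varphi$ asserted in
\cite{BK} can fail without an additional hypothesis.

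Normal cones of nested convex sets are studied from a different viewpoint by
De Pascale and Pegon \cite{DP}, who prove a Rockafellar theorem for
quasi-convex functions.

\section{Main result}

Throughout, $d\ge2$, and $\mu$, $\nu$ are Borel probability measures on $\R^d$.
We write $|E|$ for Lebesgue measure and set $B_r=\{y\colon |y|<r\}$,
$0<r\le\infty$. A vector $y$ is \emph{normal} to a convex set $C$ at $x$ if
$x\in C$ and $\langle z-x,y\rangle\le0$ for all $z\in C$.

A \emph{Gauss transport} from $\mu$ to $\nu$ is a Borel mapping $T$ with
$\mu\circ T^{-1}=\nu$ for which there is a function
$\varphi\colon\R^d\to[0,\infty]$ with convex sub-level sets such that, for
$\mu$-a.e.\ $x$, one has $|T(x)|=\varphi(x)$ and $T(x)$ is normal to
$\{\varphi\le\varphi(x)\}$ at $x$. A \emph{Gauss plan} is a measure $\pi$ with
marginals $\mu$ and $\nu$ for which there is an increasing family
$(A_s)_{s\ge0}$ of closed convex sets such that $y$ is normal to $A_{|y|}$ at
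$x$ for $\pi$-a.e.\ $(x,y)$. Every Gauss transport induces a Gauss plan: take
the closures of the sub-level sets.

A \emph{chain} is a family of closed convex sets linearly ordered by inclusion.
Its \emph{ridge} is the set of points at which some member has two distinct
unit normals. We call $\mu$ \emph{regular} if every ridge is contained in a
$\mu$-null Borel set. We call $\nu$ \emph{radially diffuse} if
$\nu(|y|=s)=0$ for all $s>0$.

\begin{theorem}\label{exist}
{\rm(i)} Let $\mu$ be regular. A Gauss transport from $\mu$ to $\nu$ exists if
and only if $\nu$ is radially diffuse. It is then unique up to a $\mu$-null
set, has a lower semicontinuous potential, and induces the only Gauss plan.

{\rm(ii)} If $\mu$ is not regular, then for some radially diffuse $\nu$ there is
a Gauss plan that is not induced by a mapping.

{\rm(iii)} If $\mu$ vanishes on all graphs of Lipschitz functions of $d-1$
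variables, in all orthonormal coordinates, then $\mu$ is regular. For $d=2$ the
converse holds.
\end{theorem}

\begin{theorem}\label{reg}
Let $\Omega\subset\R^d$ be open and convex and let $0<r\le\infty$. Let
$\mu=\varrho_0\,dx$ on $\Omega$ and $\nu=\varrho_1\,dx$ on $B_r$. Assume that
$\log\varrho_0$ is bounded on bounded subsets of $\Omega$ and $\log\varrho_1$
is bounded on compact subsets of $B_r\setminus\{0\}$. Then $T$ and $\varphi$
can be chosen so that $\varphi$ is continuous on $\Omega$, the set
$Z=\{\varphi=0\}$ is a compact convex null set, and the following holds.

{\rm(i)} $T$ is a homeomorphism of $\Omega\setminus Z$ onto an open subset of
$B_r\setminus\{0\}$ of full $\nu$-measure. Both $T$ and $T^{-1}$ are locally
H\"older continuous.

{\rm(ii)} Let $\varrho_0\in C^{\alpha}_{\rm loc}(\Omega)$ and
$\varrho_1\in C^{\alpha}_{\rm loc}(B_r\setminus\{0\})$, $0<\alpha<1$. Then in
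$\Omega\setminus Z$ one has $\varphi\in C^{1,\alpha/2}_{\rm loc}$ and
$\nabla\varphi\ne0$, the level sets are $C^{2,\alpha}$ hypersurfaces with
$K>0$, and {\rm(\ref{MA})} and {\rm(\ref{flow})} hold at every point. If the
densities are $C^\infty$, then $\varphi$ is $C^\infty$ in $\Omega\setminus Z$
and $T$ is a diffeomorphism there.

{\rm(iii)} If near the origin $\varrho_1$ lies between two positive multiples of
a function of $|y|$, then $Z$ is a single point.
\end{theorem}

We prove Theorem~\ref{exist} now and Theorem~\ref{reg} in Sections 3 and 4.
Existence is obtained from the degenerating optimal transportation problems of
\cite{BK}, but we pass to the limit in the plans instead of the potentials.

\begin{lemma}\label{plan}
If $\nu$ is radially diffuse, a Gauss plan exists for every $\mu$.
\end{lemma}

\begin{proof}
Any two probability measures on $\R^d$ have a coupling with cyclically monotone
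support \cite{McC}. Apply this to $\mu$ and the image of $\nu$ under the
homeomorphism $y\mapsto|y|^ty$. We get couplings $\pi_t$ of $\mu$ and $\nu$
such that
$$
\langle x-x',\,|y|^ty-|y'|^ty'\rangle\ge0
\quad\hbox{for }(x,y),(x',y')\in{\rm supp}\,\pi_t .
$$
Let $\pi$ be a weak limit of $\pi_{t_k}$ with $t_k\to\infty$, and let $\Gamma$
be its support. Points of $\Gamma$ are limits of points of the supports of
$\pi_{t_k}$. Dividing by $|y|^{t_k}$ we obtain
\begin{equation}\label{mon}
\langle x'-x,y\rangle\le0\quad\hbox{for }(x,y),(x',y')\in\Gamma,\ |y'|<|y|.
\end{equation}
Let $A_s$ be the closed convex hull of all $x'$ such that $(x',y')\in\Gamma$ for
some $y'$ with $|y'|<s$ or $y'=0$. By (\ref{mon}) it remains to check that
$x\in A_{|y|}$ a.e. Suppose that $(x,y)\in\Gamma$ and $x\notin A_{|y|}$. Then
$y\neq0$, and $|y|$ is the minimum of $|y'|$ on the intersection of $\Gamma$
with a member of a fixed countable base. So $|y|$ belongs to a fixed countable
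set of positive numbers, which has probability zero.
\end{proof}

\begin{lemma}\label{pot}
Let $\mu$ be regular. Then $\mu(\partial C)=0$ for every closed convex $C$. If
$\pi$ is a Gauss plan, then $\nu$ is radially diffuse, and
$\varphi(x)=\inf\{s\colon x\in A_s\}$ has closed convex sub-level sets. For
$\pi$-a.e.\ $(x,y)$ one has $|y|=\varphi(x)$, and $y$ is normal to
$\{\varphi\le|y|\}$ at $x$.
\end{lemma}

\begin{proof}
The boundary of $C$ is covered by the ridges of the two chains
$\{C\cap\{\pm x_1\le c\}\}_{c\in\R}$. Hence it is null, and
$\nu(|y|=s)\le\mu(\partial A_s)=0$ for $s>0$.

Let $y$ be normal to $A_{|y|}$ at $x$. Then $\varphi(x)\le|y|$. If
$\varphi(x)<q<|y|$ with $q$ rational, then $x\in\partial A_q$. So
$\varphi(x)=|y|$ a.e. Finally, $\{\varphi\le s\}=\bigcap_{s'>s}A_{s'}$. If this
set differs from $A_s$, some ball with rational center and radius misses $A_s$
and meets all $A_{s'}$ with $s'>s$. Each ball does this for at most one $s$, so
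there are only countably many such $s$.
\end{proof}

The next lemma refines the comparison argument of \cite[Section 3]{BK}.

\begin{lemma}\label{uniq}
Let $\mu$ be regular. The potentials $\varphi_1$, $\varphi_2$ of two Gauss plans
between $\mu$ and $\nu$ coincide $\mu$-a.e.
\end{lemma}

\begin{proof}
Gluing the plans along $\nu$, we get random vectors $X_1,X_2,Y$ such that
$(X_i,Y)$ is distributed according to the $i$th plan. Then
$|Y|=\varphi_1(X_1)=\varphi_2(X_2)$ a.s. Set $A^i_s=\{\varphi_i\le s\}$ and
$E=\{\varphi_1<\varphi_2\}$.

Suppose that $X_2\in E$, i.e., $\varphi_1(X_2)<|Y|$. Almost surely $X_2$ lies on
no $\partial A^1_q$ with $q$ rational, so $X_2\in\Int A^1_{|Y|}$. Therefore
$\langle X_1,Y\rangle>\langle X_2,Y\rangle$. Since $X_2$ maximizes
$\langle\cdot,Y\rangle$ on $A^2_{|Y|}$, we get $\varphi_2(X_1)>|Y|$, i.e.,
$X_1\in E$. The events $\{X_2\in E\}$ and $\{X_1\in E\}$ have the same
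probability, so they coincide a.s. Integrating $\arctan|Y|$ over this event
gives $\int_E\arctan\varphi_1\,d\mu=\int_E\arctan\varphi_2\,d\mu$. Hence
$\mu(E)=0$, and we conclude by symmetry.
\end{proof}

\noindent{\bf Proof of Theorem \ref{exist}.}
(i) Necessity is contained in Lemma~\ref{pot}. Conversely, take a plan from
Lemma~\ref{plan}. By Lemma~\ref{pot}, $y$ is determined by $x$ outside the ridge
of the sub-level sets of $\varphi$. So this plan, like any other Gauss plan, is
induced by a Gauss transport. Let $T_1,T_2$ be two of them. By Lemma~\ref{uniq},
for a.e.\ $x$ the vectors $T_i(x)$ have a common length $s$, and both are normal
to $A^1_s\cap A^2_s$ at $x$. These intersections form a chain, so $T_1=T_2$ a.e.

(ii) Extend a chain with non-null ridge to a maximal chain. By maximality, the
intersection $C_x$ of all members containing $x$ is a member. We claim that
$x\in\partial C_x$. The union of the members not containing $x$ is convex and
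omits $x$, so it lies in a closed half-space $H$ with $x\in\partial H$. The set
$C_x\cap H$ is comparable with every member, hence is a member. It contains $x$,
so $C_x\subset H$, as claimed.

Let $\{U_k\}$ be a countable base. As in Rader's utility theorem (see
\cite{DP}), let $m(C)$ be the sum of $2^{-k}$ over all $k$ with
$U_k\cap C\ne\emptyset$, and set $\psi(x)=m(C_x)$. The function $m$ is strictly
increasing on the chain, so $C_x=\{\psi\le\psi(x)\}$. The set $\{\psi\le c\}$ is
the union of the members with $m\le c$. Its closure is again such a member, so
it is closed.

The support function of $\{\psi\le c\}$ is jointly Borel in $c$ and the
direction. Hence the pairs $(x,\theta)$ with $\theta$ a unit normal to $C_x$ at
$x$ form a Borel set with nonempty compact sections. Such a set has Borel
selections $\theta_1,\theta_2,\ldots$ that are dense in each section
\cite[Theorems 12.13 and 28.8]{Kech}.

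Let $X$ have law $\mu$, and let $Q$ be the quantile function of $\psi(X)$. On a
larger probability space there is a variable $\sigma$, uniform on $(0,1)$, with
$\psi(X)=Q(\sigma)$. Choose $k$ independently with probability $2^{-k}$ and set
$Y=\sigma\theta_k(X)$. The law of $Y$ is radially diffuse. The law of $(X,Y)$ is
a Gauss plan, with $A_s=\{\psi\le Q(s)\}$ for $0<s<1$. It is not induced by a
mapping, since the $\theta_k$ do not all agree at any point of the ridge.

(iii) Let $w$ run over a countable dense set of unit vectors and $k$ over the
positive integers. A ridge is the union of the sets $R_{w,k}$ of points at which
some member has unit normals $a,b$ with $\langle a,w\rangle>1/k$ and
$\langle b,w\rangle<-1/k$. Of two points of $R_{w,k}$, one, say $x'$, lies in
the member attached to the other, $x$. Write $x'-x=\lambda w+u$ with $u\perp w$.
The inequalities $\langle x'-x,a\rangle\le0$ and $\langle x'-x,b\rangle\le0$
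give $|\lambda|\le k|u|$. So $R_{w,k}$ lies in a Lipschitz graph.

If $d=2$ and $g$ is $L$-Lipschitz with $L>0$, the wedges
$\{x\colon|x_2-g(t)|\le L(t-x_1)\}$, $t\in\R$, form a chain whose ridge is the
graph of $g$. \qed

\medskip
In particular, for regular $\mu$ and radially diffuse $\nu$ the whole family
$\pi_t$ converges, not only a subsequence.

\begin{example}\label{ex}
For $0\le s\le2$ let $A_s$ be the closed ball of radius $s$ centered at
$-\min(s,1)e_1$, and let $\mu$ be uniform on $A_2$. The mapping
$y\mapsto y-\min(|y|,1)e_1$ sends $\{|y|=s\}$ to $\partial A_s$ and inverts the
Gauss map. Its Jacobian is $1-y_1/|y|$ for $|y|<1$ and $1$ for $1<|y|<2$. Let
$\varrho_1$ be this Jacobian divided by $|A_2|$. Then $\nu$ is equivalent to
Lebesgue measure on $B_2$, and $\varphi(x)=\min\{s\colon x\in A_s\}$ is the
potential of the Gauss transport. By Theorem~\ref{exist}, every other potential
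equals it a.e. The spheres $\partial A_s$, $0<s\le1$, all pass through the
interior point $0$ of $A_2$. So every neighborhood of $0$ contains open sets on
which $\varphi<1/2$ and open sets on which $\varphi>1$.

Hence no potential is continuous. The continuity claim in
\cite[Theorem 2.1]{BK} therefore needs an additional hypothesis, and the lower
bound on $\varrho_1$ in Theorem~\ref{reg} cannot be dropped.
\end{example}

\section{Injectivity and H\"older continuity}

In this section we prove assertions (i) and (iii) of Theorem~\ref{reg}.

We identify $X\in\R^d$ with the affine function
$\ell_X(p)=\langle X,(p,1)\rangle$ on $\R^{d-1}$, so that sets of affine
functions have a Lebesgue measure. Let $D\subset\R^{d-1}$ be an open ball and
$I=[t_1,t_2]$. Let $v$ be continuous on $\overline D\times I$, convex and
$M$-Lipschitz in $p$, and nonincreasing in $t$. Denote by $\partial v(E)$ the
set of affine functions that support $v(\cdot,t)$ at $p$ for some $(p,t)\in E$.
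We assume that, for some $\lambda,\Lambda>0$,
\begin{equation}\label{weak}
\lambda|E|\le|\partial v(E)|\le\Lambda|E|
\quad\hbox{for all Borel }E\subset D\times I .
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to
line, and $P^\circ$ is the polar of $P$.

The first lemma is a measure-theoretic version of the barrier estimates in
\cite[Section 3]{DS}. Its constants depend only on $d,\lambda,\Lambda$.

\begin{lemma}\label{basic}
Let $e=v-\ell$ with $\ell$ affine, let $a<b$ be in $I$, and let $h>0$.

{\rm(i)} If $P\subset\overline D$ is a convex body and $0\le e\le h$ on
$P\times[a,b]$, then $(b-a)|P|^2\le Ch^d$.

{\rm(ii)} Let $e(\cdot,b)\ge0$, $P=\{e(\cdot,b)\le h\}\subset D$ and
$e(p_0,b)\le h/2$. Let $W$ be the width of $P$ in a unit direction $\xi$, and
let $\langle p-p_0,\xi\rangle\le\eta W$ on $P$, where $0<\eta\le1$. There is
$c_*>0$ such that, if $(b-a)|P|^2\le c_*h^d/\eta$, then some $p\in P$ satisfies
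$$
e(p,a)<h,\qquad \langle p-p_0,\xi\rangle\ge-14\eta W .
$$
In particular, if $e(\cdot,a)\ge h$ on $P$, then $(b-a)|P|^2>c_*h^d$.
\end{lemma}

\begin{proof}
(i) By John's theorem $P$ contains an ellipsoid $\mathcal E$ with
$|\mathcal E|\ge c|P|$. We may assume that it is centered at $0$. Let $k$
support $e(\cdot,t)$ at $p\in\frac12\mathcal E$, where $t\in[a,b]$. Then
$k\le h$ on $\mathcal E$ and $k(0)=2k(p)-k(2p)\ge-h$. Hence $|k(0)|\le h$ and
$\nabla k\in2h\mathcal E^\circ$. These $k$ form a set of measure at most
$Ch^d/|P|$. By (\ref{weak}) its measure is at least $c(b-a)|P|$.

(ii) Let $\mathcal A$ consist of the affine functions $k$ with
$h/2<k(p_0)<3h/4$ and
$$
\nabla k=\frac h4\Bigl(\frac u2+\sigma\xi\Bigr),\qquad
u\in(P-P)^\circ,\quad\frac1{4\eta W}\le\sigma\le\frac1{2\eta W}.
$$
They satisfy $k<h$ on $P$. The chords of $(P-P)^\circ$ parallel to $\xi$ have
length at most $2/W$, and $|(P-P)^\circ|\ge c/|P|$ by John's theorem. So the
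projection of this body along $\xi$ has volume at least $cW/|P|$, and
$|\mathcal A|\ge ch^d/(\eta|P|)$.

Suppose that $k\in\mathcal A$ and $k<e(\cdot,a)$ on $P$. Since
$k(p_0)>e(p_0,b)$, there is a first time $t\in(a,b)$ at which $e(\cdot,t)$
touches $k$ on $P$. The contact point is interior, because $e\ge h$ on
$\partial P\times[a,b]$. Thus $k+\ell\in\partial v(P\times[a,b])$. For small
$c_*$ this cannot hold for all $k\in\mathcal A$, by (\ref{weak}). Hence
$0\le e(p,a)\le k(p)<h$ for some $k\in\mathcal A$ and $p\in P$. The inequality
$k(p)\ge0$ gives $\sigma\langle p-p_0,\xi\rangle\ge-7/2$, which is the claim.
The last assertion is the case $\eta=1$.
\end{proof}

Estimate (b) below corresponds to the $C^{1,\alpha}$ theorem of \cite{DS}, and
(a) and (c) are quantitative forms of the strict monotonicity and strict
convexity proved there. We give a direct proof.

\begin{lemma}\label{holder}
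Let $e=v-\ell$ with $\ell$ affine, and $\delta(t)=\min e(\cdot,t)$. Suppose that
$\delta(t_0)=0$ and that $e\ge\kappa>0$ on $\overline D\times\{t_1\}$ and on
$\partial D\times[t_1,t_0]$. There are $\beta\in(0,1)$ and $C$, depending only
on $d,\lambda,\Lambda,M,D,I,\kappa$, such that for $t\le t_0$ and $0<h\le1$:

{\rm(a)} $t_0-t\le C\delta(t)^\beta$;

{\rm(b)} ${\rm diam}\,\{e(\cdot,t_0)\le h\}\le Ch^\beta$;

{\rm(c)} if $k$ is affine and $|k|\le e(\cdot,t_0)+h$ on $D$, then
$\sup_D|k|\le Ch^\beta$.
\end{lemma}

\begin{proof}
Note that $e$ is $2M$-Lipschitz in $p$. Let $h_j=2^{-j}\kappa/4$, let $\tau_j$
be the first time at which $\delta=h_j$, and let
$P_j=\{e(\cdot,\tau_j)\le2h_j\}\subset D$. Lemma~\ref{basic} gives
\begin{equation}\label{two}
(t_0-\tau_j)|P_j|^2\le Ch_j^d,\qquad
(\tau_{j+1}-\tau_j)|P_{j+1}|^2\ge ch_j^d .
\end{equation}

(a) By (\ref{two}), $\tau_{j+1}-\tau_j\ge c(t_0-\tau_{j+1})$. So $t_0-\tau_j$
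decays geometrically. Since $\delta(t)\le h_j$ implies $t\ge\tau_j$, we get (a).

(c) Fix an affine $k$ with $\sup_D|k|=1$. Let $L_j$ be the largest number such
that $L_j|k|\le e(\cdot,\tau_j)+2h_j$ on $\overline D$. The $L_j$ are positive
and nonincreasing, and $L_0\le C$. It suffices to show that they decay
geometrically. Set $\eta_j=\min(1/6,\,L_j/L_{j+1}-1)$. We claim that
\begin{equation}\label{ratio}
|P_j|\le C\eta_j|P_{j+1}| .
\end{equation}
If $\eta_j=1/6$, this follows from (\ref{two}). Otherwise take
$\eta\in(\eta_j,1/6)$ and put $L=L_{j+1}$. After a change of sign of $k$, there
is $p^*$ with $e(p^*,\tau_j)+2h_j<(1+\eta)Lk(p^*)$.

The function $\tilde e=e+h_j-Lk$ is nonnegative for $t\le\tau_{j+1}$, and
$\tilde e(p^*,\tau_j)<\eta Lk(p^*)-h_j$. Hence $Lk(p^*)>h_j/\eta$. On $P_j$ we
have $L|k|\le3h_j$ and $\tilde e(\cdot,\tau_j)\le6h_j$. Choose $p'$ with
$Lk(p')=h_j/\eta$ on a segment joining a point of $P_j$ to $p^*$. The convex
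function $\tilde e(\cdot,\tau_j)-\eta Lk$ is at most $7h_j$ at both ends of the
segment, so $\tilde e(p',\tau_j)\le8h_j$.

Let $P'$ be the convex hull of $P_j$ and $p'$. It contains the cone with vertex
$p'$ over the largest section of $P_j$ by a level set of $k$, so
$|P'|\ge c|P_j|/\eta$. Also $0\le\tilde e\le8h_j$ on
$P'\times[\tau_j,\tau_{j+1}]$. Lemma~\ref{basic}(i) and the second inequality in
(\ref{two}) give $|P'|\le C|P_{j+1}|$. Letting $\eta\downarrow\eta_j$ we obtain
(\ref{ratio}).

Since $|P_0|\ge c$ and $|P_J|\le|D|$, multiplying (\ref{ratio}) over $j<J$ gives
$\prod_{j<J}\eta_j\ge c^J$. By the arithmetic--geometric mean inequality,
$\sum_{j<J}\eta_j\ge cJ$. Therefore
$\log(L_0/L_J)\ge\sum_{j<J}\log(1+\eta_j)\ge cJ/2$.

(b) Fix a unit vector $\xi$ and $0<h_*<\kappa/2$. Call $(t,h)$ admissible if
$t\le t_0$, $h_*\le h\le\kappa/2$ and $\delta(t)\le h/2$. For such a pair let
$V(t,h)$ be the volume of $P(t,h)=\{e(\cdot,t)\le h\}\subset D$, and let
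$W(t,h)$ be its width in the direction $\xi$. Note that $V\ge ch^{d-1}$. For
small $\beta>0$ consider
$$
\Psi(t,h)=W(t,h)\,\bigl(hV(t,h)\bigr)^{-\beta}.
$$
This function is continuous on the compact set of admissible pairs. Let $(t,h)$
be a maximum point. We show that $h>\kappa/8$. Then $\max\Psi\le C$, whence
$W(t_0,h_*)\le Ch_*^\beta$, which is (b).

Suppose that $h\le\kappa/8$. By convexity $V(t,2h)\le3^{d-1}V(t,h)$, so
maximality gives
$$
W(t,2h)\le(1+\eta)W(t,h),\qquad\eta:=(2\cdot3^{d-1})^\beta-1 .
$$
Put $\sigma=c_*(2h)^d/(\eta V(t,2h)^2)$ and $a=\max(t-\sigma,t_1)$. Apply
Lemma~\ref{basic}(ii) at height $2h$, with $b=t$, to the two points of $P(t,h)$
that are extreme in the directions $\pm\xi$. We get two points at which
$e(\cdot,a)<2h$ and whose $\xi$-coordinates differ by at least
$(1-56\eta)W(t,h)$. Since $e(\cdot,t_1)\ge\kappa$, we must have $a=t-\sigma$.

The pair $(a,4h)$ is admissible. Lemma~\ref{basic}(i) on $P(a,4h)\times[a,t]$
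gives $V(a,4h)\le C\sqrt\eta\,V(t,h)$. Hence
$$
\Psi(a,4h)\ge(1-56\eta)(C\sqrt\eta)^{-\beta}\,\Psi(t,h).
$$
As $\eta$ is comparable to $\beta$, the logarithm of the factor on the right is
at least $\frac\beta2\log\frac1\beta-C\beta$. This is positive for small
$\beta$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{reg}, (i) and (iii).}
Take the lower semicontinuous potential from Theorem~\ref{exist}, redefine it as
$+\infty$ outside $\overline\Omega$, and set $A_s=\{\varphi\le s\}$. Then
$\mu(A_s)=\nu(|y|\le s)$.

Let $0<s<r$. The set $A_s$ has interior points. It is bounded, because
$\langle\cdot,y\rangle$ is bounded above on it for a.e.\ $y$ with $s<|y|<r$. The
convex set $\bigcup_{s'<s}A_{s'}$ has the same volume as $A_s$, so it contains
$\Int A_s$. Thus $A_s$ depends continuously on $s$ in the Hausdorff metric, and
$x\in\partial A_{\varphi(x)}$ whenever $0<\varphi(x)<r$. Similarly, every point
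of $\Omega$ is interior to some $A_s$ with $s<r$. The set $Z=\bigcap_{s>0}A_s$
is nonempty, compact, convex and null.

For a Borel set $F\subset B_r\setminus\{0\}$, consider the points $x$ at which
some $y\in F$ is normal to $A_{|y|}$. Outside the ridge of $(A_s)$ and the
boundaries $\partial A_q$, $q$ rational, such a vector $y$ is unique and has
length $\varphi(x)$. So these points form $T^{-1}(F)$ up to a null set, and
their $\mu$-measure is $\nu(F)$.

\emph{A chart.} Let $X_0\in\Omega\cap\partial A_{s_0}$ with $0<s_0<r$. Choose
$0<s_2<s_0<s_1<r$ with $X_0\in\Int A_{s_1}$. Translating $\mu$ and rotating both
measures, we may assume that $B_{2b}\subset A_{s_2}$ for some $b>0$, and that
$X_0$ lies on the positive $x_d$-axis. Set
$$
v(p,t)=\max_{x\in A_{-t}}\langle x,(p,1)\rangle,\qquad t\in I=[-s_1,-s_2].
$$
The pair $(p,t)$ corresponds to $y=|t|(p,1)/\sqrt{1+|p|^2}$. By the previous
paragraph,
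\begin{equation}\label{chart}
\int_{\partial v(E)}\varrho_0\,dx=\int_E\tilde\varrho_1\,dp\,dt,\qquad
\tilde\varrho_1=\frac{\varrho_1(y)\,|t|^{d-1}}{(1+|p|^2)^{d/2}} .
\end{equation}
Since $A_{s_1}$ is bounded, (\ref{weak}) holds for every ball $D$.

Let $X$ range over a small ball $U\subset\Omega$ centered at $X_0$, and put
$e_X=v-\ell_X$. Then $e_X(\cdot,-s_1)\ge\kappa>0$ and $e_X\ge b|p|-C$. Fix $D$
so large that $e_X\ge\kappa$ for $p\notin D$. For $y\ne0$ with $y_d\le0$ we have
$\langle X,y\rangle\le b|y|<\max_{A_{s_2}}\langle\cdot,y\rangle$. Therefore
$\delta_X(t)=\min_{\overline D}e_X(\cdot,t)$ is positive, zero or negative
according as $X$ lies in the interior, on the boundary or outside of $A_{-t}$.
In the second case the zeros of $e_X(\cdot,t)$ correspond to the unit normals
at $X$.

By Lemma~\ref{holder}(a), $\delta_X$ has at most one zero. In particular
$\varphi(X_0)=s_0$. It follows that $Z\cap\Omega\subset\Int A_s$ for all $s>0$,
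so $\varphi$ is continuous at the points of $Z\cap\Omega$.

Every point of $\Omega\setminus Z$ can serve as $X_0$. Shrink $U$ so that it
misses $A_{s_2}$. Then $\delta_X$ has exactly one zero $t_X=-\varphi(X)$. By
Lemma~\ref{holder}(b), $e_X(\cdot,t_X)$ has exactly one zero $p_X$. This defines
$T=\varphi\cdot\n$ at every point of $\Omega\setminus Z$.

\emph{H\"older estimates.} Let $X,Y\in U$ and $t_Y\le t_X$. Then
$$
\delta_X(t_Y)\le e_X(p_Y,t_Y)\le C|X-Y|,\qquad e_X(p_Y,t_X)\le C|X-Y| .
$$
By Lemma~\ref{holder}(a),(b), we get $|t_X-t_Y|+|p_X-p_Y|\le C|X-Y|^\beta$.

For the converse estimate note that, for $p\in D$ and $t<t'$,
\begin{equation}\label{time}
v(p,t)-v(p,t')\le C(t'-t)^{1/d}.
\end{equation}
Indeed, let $\varepsilon$ be the left side. Contracting $B_{2b}$ toward a point
of $A_{-t}$ with normal $(p,1)$, we find a ball of radius $c\varepsilon$ in
$A_{-t}\setminus A_{-t'}$. The measure of the latter set is at most $C(t'-t)$.

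Set $\omega=|p_X-p_Y|+(t_X-t_Y)^{1/d}$ and $X^*=(X+Y)/2$. Both $e_X$ and $e_Y$
are nonnegative at time $t_Y$, so
$e_{X^*}(\cdot,t_Y)\ge\frac12|\ell_X-\ell_Y|$. Also
$\delta_{X^*}(t_Y)\le\frac12e_X(p_Y,t_Y)\le C\omega$. Hence
$0\le t_{X^*}-t_Y\le C\omega^\beta$, and (\ref{time}) gives
$$
\tfrac12|\ell_X-\ell_Y|\le e_{X^*}(\cdot,t_{X^*})+C\omega^{\beta/d}.
$$
By Lemma~\ref{holder}(c), $|X-Y|\le C\omega^{\beta^2/d}$.

Thus $T$ is locally bi-H\"older. Suppose that $y=T(X)$ is normal to $A_{|y|}$ at
another point $Y$. Then $T=y$ on the segment $[X,Y)\subset\Omega$, which is
impossible. So $T$ is injective. By invariance of domain it is a homeomorphism
onto an open set, and this set has full $\nu$-measure. This proves (i).

For (iii), suppose that $Z$ contains the points $x_0\pm2\xi$ with $\xi\ne0$. The
set $H_s=(x_0+A_s)/2\subset A_s$ satisfies $\mu(H_s)\ge c\mu(A_s)=c\nu(B_s)$ for
small $s$. Since $A_s\to Z$ as $s\to0$, every $x\in H_s$ is within a distance
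$\varepsilon_s\to0$ of a point $x_1$ with $x_1\pm\xi\in Z$. As $T(x)$ is normal
at $x$ to a set containing $Z$, we get
$|\langle\xi,T(x)\rangle|\le\varepsilon_s|T(x)|$. Hence
$$
\mu(H_s)\le\nu\bigl(|y|\le s,\ |\langle\xi,y\rangle|\le\varepsilon_s|y|\bigr)
=o(\nu(B_s)),
$$
a contradiction. \qed

\section{Smoothness}

Assertion (ii) of Theorem~\ref{reg} will follow from a local result. Here $D^2$
and $\nabla$ act on $p$, the spaces $C^{\gamma,\gamma/2}$ and
$C^{2+\gamma,1+\gamma/2}$ are the usual parabolic H\"older spaces, and
$Q_R=\{|p|<R\}\times(-R^2,0]$. The parabolic boundary of $O\times(a,b]$ is the
union of $\overline O\times\{a\}$ and $\partial O\times[a,b]$.

\begin{theorem}\label{schauder}
Let $N\subset\R^{d-1}\times\R$ be the product of an open ball and an open
interval. Let $v$ be locally H\"older continuous on $N$, strictly convex in $p$
and strictly decreasing in $t$. Suppose that $|\partial v(E)|=\int_Ef\,dp\,dt$
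for all Borel $E\subset N$, where $f$ is positive and belongs to
$C^{\gamma,\gamma/2}_{\rm loc}(N)$, $0<\gamma<1$. Then
$v\in C^{2+\gamma,1+\gamma/2}_{\rm loc}(N)$ and $-v_t\det D^2v=f$.
\end{theorem}

Besides linear Schauder theory, we use three classical facts.

\smallskip
(F1) A function that is convex in $p$ and nonincreasing in $t$ has at almost
every point an expansion
$$
v(p+x,t+s)=v(p,t)+\langle b,x\rangle+\tfrac12\langle Hx,x\rangle-qs+o(|x|^2+|s|);
$$
see \cite[Appendix 2]{Kry}. At such points we write $D^2v=H$ and $-v_t=q$.

(F2) Let $O$ be a bounded uniformly convex domain with $C^\infty$ boundary. Let
$g>0$ and $\psi$ be $C^\infty$ on $\overline O\times[a,b]$, with $D^2\psi>0$ and
$\psi_t<0$, and let $-\psi_t\det D^2\psi=g$ near $\partial O\times\{a\}$. Then
the equation $-w_t\det D^2w=g$ has a solution
$w\in C^\infty(\overline O\times[a,b])$ with $D^2w>0$ and $w_t<0$ that equals
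$\psi$ on the parabolic boundary; see \cite[Chapter XV]{Lieb} and \cite{WW}.

(F3) Let $w$ be a smooth solution of the concave equation $w_t=-1/\det D^2w$ in
$Q_{2R}$, with $|w|\le C$ and $C^{-1}\le D^2w\le C$. Then each derivative of $w$
is bounded in $Q_R$ in terms of $d$, $R$, $C$ and its order. This is the
Evans--Krylov theorem followed by Schauder estimates; see \cite{Kry},
\cite[Chapter XIV]{Lieb}.

\smallskip
Set $\mathcal F(u)=(-u_t\det D^2u)^{1/d}$. This is the $d$th root of the
determinant of a block diagonal $d\times d$ matrix. So it is a monotone, concave
and $1$-homogeneous function of $(-u_t,D^2u)$. The distributional derivatives of
a function as in (F1) are nonnegative measures, and by Fatou's lemma they
dominate the pointwise ones. Hence Jensen's inequality gives, for any
nonnegative mollifier $\zeta$,
\begin{equation}\label{moll}
\mathcal F(u*\zeta)\ge\mathcal F(u)*\zeta .
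\end{equation}
In the next two lemmas $v$ is as in Theorem~\ref{schauder}.

\begin{lemma}\label{comp}
{\rm(i)} Let $\psi$ be smooth on a cylinder $\overline O\times[a,b]\subset N$,
where $O$ is open and convex, and let $D^2\psi>0$ and $\psi_t<0$. If
$\mathcal F(\psi)^d>f$, and $\psi\le v$ on the parabolic boundary, then
$\psi\le v$ in the cylinder. The same holds with all three inequalities
reversed.

{\rm(ii)} One has $\mathcal F(v)^d\ge f$ almost everywhere.
\end{lemma}

\begin{proof}
(i) Let $u_1,u_2$ be the functions $\psi,v$ in either order, with $u_1\le u_2$
on the parabolic boundary, and let $E=\{u_1>u_2\}$. Let $k$ support
$u_1(\cdot,t)$ at $p$, where $(p,t)\in E$. At earlier times $k<u_1$, so $k<u_2$
on the parabolic boundary at those times. Since $k(p)>u_2(p,t)$, the function
$u_2$ first touches $k$ at an earlier time and at an interior point. That point
belongs to $E$. Thus $\partial u_1(E)\subset\partial u_2(E)$.

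The mapping $(p,t)\mapsto(\nabla\psi,\psi-\langle p,\nabla\psi\rangle)$ is
injective and has Jacobian of modulus $\mathcal F(\psi)^d$. So
$|\partial\psi(E)|=\int_E\mathcal F(\psi)^d$. Comparing with $\int_Ef$, we see
that the relatively open set $E$ is empty.

(ii) Suppose that $q\det H<f$ at a point where (F1) holds. Let $\psi$ be the
polynomial in (F1) plus $\frac\varepsilon2|x|^2-\varepsilon s-\varepsilon R^2/4$.
For small $\varepsilon$, and then small $R$, part (i) gives $\psi\ge v$ for
$(x,s)\in Q_R$. This is false at $(x,s)=0$.
\end{proof}

Fix a point of $N$ and a cylinder $\overline D\times I\subset N$ centered at it.
Below, $(p_0,t_0)$ ranges over a small neighborhood of this point, $\ell$
supports $v(\cdot,t_0)$ at $p_0$, and $e=v-\ell$. By strict convexity, strict
monotonicity and compactness, Lemma~\ref{holder} applies with a fixed $\kappa$.
All constants are uniform in $(p_0,t_0)$.

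The next lemma is the key step. Inequality (\ref{harnack}) in its proof is an
approximate finite-difference form of Chow's Harnack inequality for the Gauss
curvature flow \cite{Chow}.

\begin{lemma}\label{speed}
Near the fixed point, $v$ is Lipschitz in $t$ and $m_1\le-v_t\le m_2$ with
positive constants $m_1,m_2$.
\end{lemma}

\begin{proof}
Let $\gamma'>0$ be a H\"older exponent in $t$ of both $v$ and $f$. For small
$\tau>0$ and a large fixed constant $C_*$ set
$$
t_*=t_0-\tau,\qquad\eta=\varepsilon^2=C_*\tau^{\gamma'},\qquad
k_\pm=\bigl((1+2\eta)(1\pm\varepsilon)\bigr)^d,
$$
$$
\psi(p,t)=\frac{1-\eta}2
\Bigl[e\bigl(p,t_*+k_+(t-t_*)\bigr)+e\bigl(p,t_*+k_-(t-t_*)\bigr)\Bigr].
$$
We compare $\psi$ with $e$ on $\overline D\times[t_*,t_0]$. At $t=t_*$ we have
$\psi=(1-\eta)e\le e$. On the lateral boundary $e\ge\kappa$, so
$\psi\le(1-\eta)(e+C\tau^{\gamma'})\le e$ if $C_*$ is large. By concavity of
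$\mathcal F$ and Lemma~\ref{comp}(ii), almost everywhere near the cylinder
$$
\mathcal F(\psi)\ge(1-\eta)\,\frac{k_+^{1/d}+k_-^{1/d}}2\,
(1-C\tau^{\gamma'})f^{1/d}\ge(1+\eta/4)f^{1/d},
$$
again if $C_*$ is large. We mollify $\psi$, subtract a small constant, apply
(\ref{moll}) and Lemma~\ref{comp}(i), and pass to the limit. This gives
$\psi\le e$. At $(p_0,t_0)$ we obtain
\begin{equation}\label{harnack}
v(p_0,t_0)-v(p_0,t_0+a')\ge v(p_0,t_0-a)-v(p_0,t_0),
\end{equation}
where $a=\tau(1-k_-)$ and $a'=\tau(k_+-1)$. Both numbers equal
$\tau(d\varepsilon+O(\varepsilon^2))$. As $\tau$ varies, $a$ takes all small
positive values, and $a'\le a(1+Ca^{\gamma'/(2+\gamma')})$.

Let $\vartheta$ be the inverse of the increasing function $t\mapsto-v(p_0,t)$.
Let $J_-$ and $J_+$ be adjacent intervals of the same small length $h$, with
$J_-$ on the left. Take for $t_0$ the image of their common endpoint and put
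$a=|\vartheta(J_-)|$. Then $a\le Ch^\beta$ by Lemma~\ref{holder}(a), and
(\ref{harnack}) gives $|\vartheta(J_+)|\le a'$. Hence, for some $\beta'>0$,
$$
|\vartheta(J_+)|\le(1+Ch^{\beta'})\,|\vartheta(J_-)| .
$$
Write $\Delta(J)=|\vartheta(J)|/|J|$ and $J=J_-\cup J_+$. It follows that
$$
\Delta(J_+)\le(1+Ch^{\beta'})\Delta(J),\qquad
\Delta(J_-)\ge(1+Ch^{\beta'})^{-1}\Delta(J).
$$
Now take any short interval and double it repeatedly to the left until its length
lies in $[h_0/2,h_0]$, where $h_0$ is small and fixed. For such lengths $\Delta$
lies between positive constants, by compactness and strict monotonicity. The
product of the factors $1+Ch^{\beta'}$ over dyadic lengths is bounded. So the
original interval has $\Delta\le C$. Doubling to the right instead gives
$\Delta\ge c$.
\end{proof}

We now follow the perturbation method of Caffarelli \cite{Caf1}. Let
$0<c_0<1$, and let $u$ be a solution as in Theorem~\ref{schauder}. Call $u$
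\emph{$c_0$-normalized} if:
\begin{itemize}
\item $u(\cdot,0)\ge0=u(0,0)$, and $\Sigma=\{u(\cdot,0)\le1\}$ is a compact
subset of $\{|p|\le1/c_0\}$;
\item $u$ is defined and satisfies $c_0\le-u_t\le1/c_0$ in a neighborhood of
$\Sigma\times[-1/c_0,0]$;
\item the distance from $\{u(\cdot,0)\le1/2\}$ to $\partial\Sigma$ is at least
$c_0$.
\end{itemize}

\begin{lemma}\label{approx}
There are $\eta_0,\rho>0$ with the following property. Let $u$ be
$c_0$-normalized, and let its density satisfy $|f-1|<\eta\le\eta_0$ on
$\Sigma\times[-1/c_0,0]$. Then there is a smooth solution of $-w_t\det D^2w=1$
in $Q_\rho$ such that $|u-w|\le C\eta$, $C^{-1}\le D^2w\le C$, and every
derivative of $w$ is bounded. The constants depend only on $d$, $c_0$ and the
order of the derivative.
\end{lemma}

\begin{proof}
Put $a=-1/c_0$, so that $u(\cdot,a)\ge1$ on $\Sigma$. Choose a smooth uniformly
convex domain $O\subset\Sigma$ so close to $\Sigma$ that $u(\cdot,0)>3/4$ on
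$\Sigma\setminus O$ and $\{u(\cdot,0)\le1/2\}$ is at distance at least $c_0/2$
from $\partial O$.

Let $\psi$ be a mollification of $u$ with $|\psi-u|<\eta$. Then
$c_0\le-\psi_t\le1/c_0$, and $\det D^2\psi\ge c_0/2$ by (\ref{moll}). Keeping
$\psi(\cdot,a)$ fixed, interpolate between $-1$ and $\psi_t$ during a very short
initial time interval. In this way we arrange that $\psi_t=-1$ for $t$ near $a$,
while still $|\psi-u|<\eta$, $D^2\psi>0$ and $c_0\le-\psi_t\le1/c_0$.

Let $O_\sigma=\{p\in O\colon{\rm dist}(p,\partial O)>\sigma\}$. Take a smooth
function $g(p)$ that equals $1$ on $O_\sigma$, equals $\det D^2\psi(p,a)$ near
$\partial O$, and lies between these two values elsewhere. Let $w$ be given by
(F2) on $\overline O\times[a,0]$. Denote by $(w^{ij})$ the inverse of $D^2w$ and
set
$$
\mathcal L=w_t^{-1}\partial_t+w^{ij}\partial_{ij}.
$$
Since $g$ does not depend on $t$, we have $\mathcal Lw_t=0$. The maximum
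principle gives $-w_t\le2/c_0$, and hence $|w|\le C$.

Let $\omega$ be a uniformly convex defining function of $O$. By the classical
comparison principle, $w\ge\psi+C'\omega$, where $C'$ depends on $\psi$ and $O$
but not on $\sigma$. By convexity, $w(\cdot,t)$ lies below the harmonic function
with boundary values $\psi(\cdot,t)$. So, for small $\sigma$, we have
$|w-u|\le2\eta$ on the parabolic boundary of $O_\sigma\times(a,0]$. Applying
Lemma~\ref{comp}(i) to $(1\pm2\eta)w\mp C\eta$, we get $|w-u|\le C\eta$ in this
cylinder.

If $\eta_0$ and $\sigma$ are small, the part $G$ of this cylinder where $w<1/4$
stays away from the bottom and lies at distance at least $c_0/3$ from the lateral
boundary. So $|\nabla w|\le C$ in $G$. We recall the Pogorelov estimate, in the
parabolic form due to Guti\'errez and Huang \cite{GH1}, to show that it needs no
bound on $w_t$.

Put $\zeta=1/4-w$, take any direction as the first coordinate, and consider a
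maximum point in $G$ of
$$
\Phi=\log\zeta+\log w_{11}+\tfrac12w_1^2 .
$$
After a linear change of variables with determinant $1$ that preserves
$\partial_1$, the matrix $D^2w$ is diagonal at this point. Differentiating the
equation, we find $\mathcal Lw=d$, $\mathcal Lw_1=0$ and
$\mathcal Lw_{11}\ge\sum_{i,j}w_{1ij}^2/(w_{ii}w_{jj})$. Therefore
$$
0\ge\mathcal L\Phi\ge-\frac d\zeta-\sum_i\frac{w_i^2}{w_{ii}\zeta^2}
+\sum_{i>1}\frac{w_{11i}^2}{w_{ii}w_{11}^2}+w_{11}.
$$
For $i>1$ the condition $\Phi_i=0$ gives $w_{11i}/w_{11}=w_i/\zeta$, so these
terms cancel. We get $(\zeta w_{11})^2\le d\,\zeta w_{11}+w_1^2$. Hence
$\zeta D^2w\le C$ in $G$.

Since $u\le(|p|+|t|)/c_0$ near the origin, $\zeta\ge1/16$ in $Q_{2\rho}$ for
small $\rho$ and $\eta_0$. There $D^2w\le C$ and $\det D^2w\ge c_0/2$, so
$D^2w\ge c$. It remains to apply (F3).
\end{proof}

\noindent{\bf Proof of Theorem \ref{schauder}.}
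\emph{Normalization.} Let $P=\{e(\cdot,t_0)\le h\}$. By Lemma~\ref{holder}(b),
${\rm diam}\,P\le Ch^\beta$, so Lemma~\ref{speed} applies near $P$ for small
$h$. Lemma~\ref{basic}(i) on $P\times[t_0-h,t_0]$ gives $|P|^2\le Ch^{d-1}$.

We also have $e(\cdot,t_0-h/m_1)\ge h$ on $P$. So Lemma~\ref{basic}(ii) gives
$|P|^2\ge ch^{d-1}/\eta$ whenever its hypothesis on $\eta$ holds for some point
of $\{e(\cdot,t_0)\le h/2\}$ and some direction. Thus $|P|^2$ is comparable to
$h^{d-1}$, and every such $\eta$ is bounded below. The latter means that
$$
\{e(\cdot,t_0)\le h/2\}+c(P-P)\subset P .
$$
By John's theorem there is a linear map $\Theta$ with
$\det\Theta=h^{(d-1)/2}$ such that $\Theta^{-1}(P-P)$ lies between the balls of
radii $c$ and $C$ centered at the origin. Then
$$
u(p,t)=h^{-1}e\bigl(p_0+\Theta p,\ t_0+ht/f(p_0,t_0)\bigr)
$$
is $c_0$-normalized, with $c_0$ independent of $h$ and $(p_0,t_0)$. Its density
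$\tilde f$ is $f/f(p_0,t_0)$, written in the new variables. Since
$\|\Theta\|\le Ch^\beta$, we have
$$
|\tilde f-1|\le\eta\,(|p|^2+|t|)^{\gamma/2},
$$
where $\eta\to0$ as $h\to0$.

\emph{Iteration.} Let $\mathcal P$ be the set of polynomials
$\Pi=a+\langle b,p\rangle+\frac12\langle Hp,p\rangle-qt$ with $H>0$ and
$q\det H=1$. The corresponding Taylor polynomial at the origin of the function
$w$ from Lemma~\ref{approx} is some $\Pi_0\in\mathcal P$. It satisfies
$C_0^{-1}\le H_0\le C_0$ and
\begin{equation}\label{start}
|u-\Pi_0|\le C\eta+CR^3\quad\hbox{in }Q_R,\ R\le\rho .
\end{equation}

Suppose that $\Pi\in\mathcal P$, $(2C_0)^{-1}\le H\le2C_0$, and that
$|u-\Pi|\le\delta R^2$ and $|\tilde f-1|<\eta'$ in $Q_R$, where
$\delta,\eta'\le\delta_0$. Since $u(\cdot,0)\ge0=u(0,0)$, we have
$|a|+R|b|\le C\sqrt\delta R^2$. Choose $c_1$ small in terms of $c_0$ and $C_0$,
put $R'=c_1R/2$, and take $\delta_0$ small. Then $u(R'p,R'^2t)/R'^2$ is
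$c_1$-normalized, and its cylinder $\Sigma\times[-1/c_1,0]$ corresponds to a
subset of $Q_R$. Lemma~\ref{approx} yields a solution $w$ in $Q_{cR}$ with
$|u-w|\le C\eta'R^2$.

The difference $w-\Pi$ is at most $C(\delta+\eta')R^2$ in absolute value. It
solves a homogeneous linear uniformly parabolic equation whose coefficients,
after rescaling to unit size, have bounded derivatives. Let
$\Pi'\in\mathcal P$ be the Taylor polynomial of $w$ at the origin. Interior
estimates give $\|H'-H\|\le C(\delta+\eta')$ and, for small $\theta$,
$$
|u-\Pi'|\le\bigl(C\theta(\delta+\eta')+C\theta^{-2}\eta'\bigr)(\theta R)^2
\quad\hbox{in }Q_{\theta R}.
$$

We now fix the constants in the following order. Take $\theta$ with
$C\theta\le\theta^\gamma/4$. Take $\delta_*\le\delta_0$ so small that changes of
total size $C\delta_*/(1-\theta^\gamma)$ keep $H_0$ in the admitted range. Take
$R_0\le\rho$ with $CR_0\le\delta_*/2$ in (\ref{start}). Finally, take $h$, and
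with it $\eta$, sufficiently small. By induction, with
$\eta'=C\eta\theta^{k\gamma}$ at the $k$th step, we get $\Pi_k\in\mathcal P$
such that
$$
|u-\Pi_k|\le\delta_*\theta^{k\gamma}(\theta^kR_0)^2
\quad\hbox{in }Q_{\theta^kR_0}.
$$
The $\Pi_k$ converge to some $\Pi\in\mathcal P$, and
$|u-\Pi|\le C(|p|^2+|t|)^{1+\gamma/2}$ in $Q_{R_0}$.

The number $h$ does not depend on $(p_0,t_0)$, so $\Theta$ and $\Theta^{-1}$ are
uniformly bounded. Hence $v$ has such an expansion, with uniform constants, in a
backward cylinder of fixed size at every $(p_0,t_0)$. Comparing the polynomials
at two points on the overlap of their cylinders, we obtain
$v\in C^{2+\gamma,1+\gamma/2}$. The equation holds because
$\Pi\in\mathcal P$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{reg}, (ii).}
We use the chart of Section 3. By part (i) and its proof, near
$(p_{X_0},t_{X_0})$ the set $\partial v(p,t)$ is a single point $S(p,t)$, and $S$
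is injective and H\"older continuous. Injectivity implies that $v$ is strictly
convex in $p$ and strictly decreasing in $t$ there. By (\ref{time}), $v$ is
H\"older continuous. By (\ref{chart}), $|\partial v(E)|=\int_Ef$ with
$f=\tilde\varrho_1/(\varrho_0\circ S)$.

This $f$ is H\"older continuous, so Theorem~\ref{schauder} applies with some
$\gamma>0$. Then $S=(\nabla v,\,v-\langle p,\nabla v\rangle)$ is Lipschitz in $p$
and $\frac12$-H\"older in $t$. Hence $f\in C^{\alpha,\alpha/2}$, and a second
application gives $v\in C^{2+\alpha,1+\alpha/2}$, with $D^2v>0$ and $v_t<0$.

The function $\delta_X(t)$ is $C^1$ in $(X,t)$. Its derivatives are $-(p,1)$ and
$v_t(p,t)$, where $p$ is the minimum point of $e_X(\cdot,t)$. By the implicit
function theorem $\varphi$ is $C^1$, and
$$
\nabla\varphi(X)=\frac{(p_X,1)}{-v_t(p_X,t_X)} .
$$
The relation $\nabla v(p_X,t_X)=(X_1,\ldots,X_{d-1})$ shows that $p_X$ is
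$\frac12$-H\"older in $X$. So $\nabla\varphi\in C^{\alpha/2}$.

The level set $\{\varphi=-t\}$ is the graph of minus the Legendre transform of
$v(\cdot,t)$. It is therefore $C^{2,\alpha}$, and
$K=(1+|p|^2)^{-(d+1)/2}/\det D^2v>0$. Consequently
$$
|\nabla\varphi|\,K=\frac{(1+|p|^2)^{-d/2}}{-v_t\det D^2v}
=\frac{\varrho_0}{\varrho_1(T)\,\varphi^{d-1}} .
$$
This is (\ref{MA}). The normal velocity of the level sets is
$1/|\nabla\varphi|$, which gives (\ref{flow}).

If the densities are smooth, $v$ is a classical solution of a smooth equation
$v_t=G(p,t,v,\nabla v,D^2v)$ that is locally uniformly parabolic along $v$.
Difference quotients and linear Schauder estimates give $v\in C^\infty$. Then
$\varphi$ and $S$ are smooth, and the Jacobian of $S$ has modulus $f>0$. \qed

\begin{remark}
If $\Omega=\R^d$, every $y\in B_r\setminus\{0\}$ is normal to the compact set
$A_{|y|}$ at a point of $\Omega$. In this case $T$ maps $\R^d\setminus Z$ onto
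$B_r\setminus\{0\}$. For a general $\Omega$ we make no claim on
$\partial\Omega$, where flat sides may persist under the flow (see \cite{DS}).
We do not know whether the exponent $\alpha/2$ in Theorem~\ref{reg}(ii) is
optimal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} V.I. Bogachev, A.V. Kolesnikov, Mass transport generated by a flow
of Gauss maps, J. Funct. Anal. 256 (2009), 940--957; arXiv:0803.1436.

\bibitem{Bren} Y. Brenier, Polar factorization and monotone rearrangement of
vector-valued functions, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{Caf1} L.A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of
the Monge--Amp\`ere equation, Ann. of Math. 131 (1990), 135--150.

\bibitem{Caf2} L.A. Caffarelli, The regularity of mappings with a convex
potential, J. Amer. Math. Soc. 5 (1992), 99--104.

\bibitem{Chow} B. Chow, On Harnack's inequality and entropy for the Gaussian
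curvature flow, Comm. Pure Appl. Math. 44 (1991), 469--483.

\bibitem{DS} P. Daskalopoulos, O. Savin, $C^{1,\alpha}$ regularity of solutions
to parabolic Monge--Amp\`ere equations, Amer. J. Math. 134 (2012), 1051--1087;
arXiv:0905.1685.

\bibitem{DP} L. De Pascale, P. Pegon, The quasi-convex Rockafellar theorem,
arXiv:2610.20542.

\bibitem{Gig} N. Gigli, On the inverse implication of Brenier--McCann theorems
and the structure of $(\mathcal P_2(M),W_2)$, Methods Appl. Anal. 18 (2011),
127--158.

\bibitem{GH1} C.E. Guti\'errez, Q. Huang, A generalization of a theorem by
Calabi to the parabolic Monge--Amp\`ere equation, Indiana Univ. Math. J. 47
(1998), 1459--1480.

\bibitem{GH2} C.E. Guti\'errez, Q. Huang, $W^{2,p}$ estimates for the parabolic
Monge--Amp\`ere equation, Arch. Ration. Mech. Anal. 159 (2001), 137--177.

\bibitem{Kech} A.S. Kechris, Classical descriptive set theory, Springer, New
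York, 1995.

\bibitem{Kol} A.V. Kolesnikov, Weak regularity of Gauss mass transport, Bull.
Sci. Math. 138 (2014), 165--198; arXiv:0904.1852.

\bibitem{Kry} N.V. Krylov, Nonlinear elliptic and parabolic equations of the
second order, Reidel, Dordrecht, 1987.

\bibitem{Lieb} G.M. Lieberman, Second order parabolic differential equations,
World Scientific, River Edge, NJ, 1996.

\bibitem{McC} R.J. McCann, Existence and uniqueness of monotone
measure-preserving maps, Duke Math. J. 80 (1995), 309--323.

\bibitem{Tso} K. Tso, Deforming a hypersurface by its Gauss--Kronecker
curvature, Comm. Pure Appl. Math. 38 (1985), 867--882.

\bibitem{WW} R. Wang, G. Wang, On existence, uniqueness and regularity of
viscosity solutions for the first initial boundary value problems to parabolic
Monge--Amp\`ere equation, Northeast. Math. J. 8 (1992), 417--446.

\end{thebibliography}

\end{document}
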